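\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}

\title[Partial regularity for the supercritical Boussinesq equations]{Partial regularity for the two-dimensional Boussinesq equations with supercritical fractional dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Boussinesq system on the two-dimensional torus with fractional viscosity of order $\alpha$ and fractional thermal diffusion of order $\beta$, in the supercritical regime $\alpha+\beta<1$. If $\alpha>\frac23$ and $2\alpha+3\beta>2$, every smooth initial datum generates a global weak solution which is smooth in space outside a closed null set. The box-counting dimension of this set in spacetime is at most $5-2\alpha-3\beta$. The proof combines a global bound on a corrected vorticity, obtained from an entropy inequality for the adjoint equation, with an $\eps$-regularity theorem along particle trajectories.
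\end{abstract}

\maketitle

\section{Introduction}

For $\alpha,\beta\in(0,1)$ and $\Lambda:=(-\Delta)^{1/2}$, the fractional Boussinesq system on $\T^2=\R^2/(2\pi\mathbb Z)^2$ reads
\begin{equation}\label{eq:B}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p+\Lambda^\alpha u=\theta e_2,\\
\partial_t\theta+u\cdot\nabla\theta+\Lambda^\beta\theta=0,\\
\dv u=0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $p$ the pressure and $\theta$ the temperature. The initial data $(u_0,\theta_0)$ are always smooth and of zero mean, with $\dv u_0=0$. The vorticity $\omega=\partial_1u_2-\partial_2u_1$ is forced by $\partial_1\theta$. If viscosity balances this force, then $\omega$ behaves like $\mathcal R\theta$, where $\mathcal R:=\partial_1\Lambda^{-\alpha}$. This balance and the temperature equation are both invariant under
\begin{equation}\label{eq:scaling}
(\theta,u)\mapsto\big(\ell^{-\kappa}\theta(\ell x,\ell^\beta t),\ \ell^{\beta-1}u(\ell x,\ell^\beta t)\big),\qquad \kappa:=1-\alpha-\beta .
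\end{equation}
The maximum principle for $\theta$ is therefore critical on the line $\alpha+\beta=1$ and supercritical below it.

Global regularity at the two endpoints of the critical line is due to Hmidi, Keraani and Rousset \cite{HKR1,HKR2}. In its interior it was first proved by Jiu, Miao, Wu and Zhang \cite{JMWZ} for $\alpha$ close to $1$. The range was enlarged in \cite{SW,WXXY}, and Li, Wu, Xu and Ye \cite{LWXY} recently reached $\alpha>(\sqrt{57}-5)/4$. For the subcritical regime we refer to \cite{SWXY,SWXY2}. In the supercritical regime global regularity is open; see the discussion in \cite{SWXY2}. For $\alpha$ close to $1$, Jiu, Wu and Yang \cite{JWY} showed that weak solutions become smooth after a long time. This leaves open what happens in the meantime, and in particular whether a solution which loses regularity can be singular on a set of positive measure.

We answer this last question for the solutions of a natural approximation scheme, in an open region below the critical line. We denote by $\Sing(u,\theta)$ the relatively closed set of points in $\T^2\times(0,\infty)$ near which the solution is not smooth in space (see Section \ref{s:weak}).

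\begin{theorem}\label{thm:main}
Let
\begin{equation}\label{eq:range}
\tfrac23<\alpha<1,\qquad \tfrac23(1-\alpha)<\beta<1-\alpha,
\end{equation}
and set $\sigma:=2\alpha+3\beta-2>0$. For all smooth initial data, \eqref{eq:B} has a global weak solution with
\[
u\in L^\infty_{loc}([0,\infty);C^\alpha),\qquad \theta\in L^\infty(\T^2\times(0,\infty))\cap L^2((0,\infty);H^{\beta/2}),
\]
such that, for every compact interval $J\subset(0,\infty)$ and all small $r$,
\begin{equation}\label{eq:main}
\big|\{z:\ \operatorname{dist}\big(z,\Sing(u,\theta)\cap(\T^2\times J)\big)<r\}\big|\le C_J\,r^\sigma\log^2(1/r).
\end{equation}
In particular, the singular set has measure zero, and its upper box-counting dimension in $\T^2\times J$ is at most $5-2\alpha-3\beta$. For almost every $t$, its slice at time $t$ has upper box-counting dimension at most $4-2\alpha-3\beta$.
\end{theorem}

Distances and dimensions are Euclidean. For example, if $\alpha=\frac34$, global regularity is known for $\beta\ge\frac14$, and Theorem \ref{thm:main} covers $\frac16<\beta<\frac14$. The condition $\sigma>0$ is the same as $\frac\beta2>\kappa$: the number of derivatives controlled by the thermal dissipation exceeds the critical H\"older exponent of \eqref{eq:scaling}.

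Partial regularity in the sense of Caffarelli, Kohn and Nirenberg \cite{CKN} was extended to the fractional Navier--Stokes equations by Tang and Yu \cite{TY}. The closest results to ours are those of Colombo and Haffter \cite{CH1,CH2} for the supercritical surface quasigeostrophic equation. Like them, we iterate a local estimate for a bounded scalar in frames which follow the fluid, keeping track of nonlocal tails. This device goes back to Caffarelli and Vasseur \cite{CV}; see also \cite{CW2}. Our use of incompressibility to count the bad trajectories is taken from Vasseur \cite{V}.

Two points need a different treatment for \eqref{eq:B}. First, the velocity is not a function of the temperature, since it solves an evolution equation of its own. We show that $\omega-\mathcal R\theta$ stays bounded for all finite times, whether or not $\theta$ becomes singular. Second, a structure of size $\ell$ and amplitude one lives for a time $\ell^\beta$, during which it may travel a distance $\ell^{\alpha+\beta}\gg\ell$. A regularity criterion at scale $\ell$ has to keep such structures from arriving from far away. We do this by holding the time scale $\ell^\beta$ fixed and shrinking only the radius, using a smoothing estimate which does not depend on the drift.

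Theorem \ref{thm:main} does not exclude singularities. It applies to every limit of the scheme \eqref{eq:approx} below, but not to arbitrary weak solutions, and we do not claim that the dimension bounds are optimal. The restriction $\alpha>\frac23$ comes from the vorticity bound and plays no role in the $\eps$-regularity theorem.

The next section states the intermediate results and explains how they fit together. Their proofs occupy the rest of the paper.

\section{Strategy of the proof}

We assume \eqref{eq:range} throughout, so that $0<\kappa<\frac\beta2$. Functions on $\T^2$ are identified with periodic functions on $\R^2$.

\subsection{The corrected vorticity}
Fix a nonnegative radial $\varphi\in C_c^\infty(B_1)$ of integral one and put $\varphi_r:=r^{-2}\varphi(\cdot/r)$. For $\eps\in(0,1)$ we solve
\begin{equation}\label{eq:approx}
\begin{cases}
\partial_t\omega+U\cdot\nabla\omega+\Lambda^\alpha\omega=\partial_1\theta,\\
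\partial_t\theta+U\cdot\nabla\theta+\Lambda^\beta\theta=0,
\end{cases}
\qquad U=\varphi_\eps*u,\quad u=\nabla^\perp\Delta^{-1}\omega,
\end{equation}
with data $(\operatorname{curl}u_0,\theta_0)$. Following \cite{HKR1,JMWZ}, we introduce
\[
G:=\omega-\mathcal R\theta .
\]
A bound on $G$ gives the drift the following structure.

\begin{definition}\label{def:adm}
Fix $M\ge1$, and let $\nu>0$. A pair $(\theta,U)$ is \emph{$\nu$-admissible} on a compact interval $I$ if it is smooth on $\R^2\times I$ with all derivatives bounded, if
\[
\partial_t\theta+U\cdot\nabla\theta+\Lambda^\beta\theta=0,\qquad\dv U=0,
\]
and if $U=K*\theta+v$, where $K\in C_c^\infty(\R^2;\R^2)$ and
\begin{equation}\label{eq:adm}
|K(z)|+|z||\nabla K(z)|\le M|z|^{\alpha-2},\qquad |v(x,t)-v(y,t)|\le\nu|x-y|^{1-\beta/2}.
\end{equation}
A \emph{trajectory} is a solution of $\dot X(t)=U(X(t),t)$.
\end{definition}

\begin{prop}\label{prop:G}
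The system \eqref{eq:approx} has a global smooth solution. For every $T>0$ there is $M\ge1$, independent of $\eps$, such that on $[0,T]$
\[
\norm G_{L^\infty}+\norm\theta_{L^\infty}+\norm u_{C^\alpha}+\norm U_{C^\alpha}\le M
\]
and $(\theta,U)$ is $M$-admissible.
\end{prop}

On the critical line, bounds for $G$ or for a further correction of it are obtained in \cite{JMWZ,WXXY,LWXY} by $L^p$ energy estimates. Our proof is by duality and uses nothing about $\theta$ beyond its equation and its supremum.

\subsection{The $\eps$-regularity theorem}
The density of the thermal dissipation is
\[
D[\theta](x,t):=\int_{\R^2}\frac{|\theta(x+z,t)-\theta(x,t)|^2}{|z|^{2+\beta}}\,dz .
\]
We measure it through the truncated maximal function
\[
\mathcal M_\ell(x,t):=\sup_{R\ge\ell}\frac1{|B_R|}\int_{B_R(x)}D[\theta](y,t)\,dy .
\]

\begin{theorem}\label{thm:eps}
There are $\eta,\ell_0\in(0,1)$, depending only on $\alpha,\beta,M$, with the following property. Let $\ell\le\ell_0$, let $L:=2+2\log(1/\ell)$, and let $(\theta,U)$ be $M$-admissible on $I:=[t_0-L\ell^\beta,t_0+\ell^\beta]$, with $|\theta|\le M$. If a trajectory $X$ satisfies
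\begin{equation}\label{eq:small}
\ell^{-2\kappa}\int_I\mathcal M_\ell(X(t),t)\,dt\le\eta^2,
\end{equation}
then
\[
|\theta(x,t)-\theta(y,t)|\le\ell^{\kappa-\beta/2}|x-y|^{\beta/2}\qquad\text{for }|t-t_0|\le\ell^\beta,\quad x,y\in B_{\ell/2}(X(t)).
\]
\end{theorem}

The left-hand side of \eqref{eq:small} is invariant under \eqref{eq:scaling}. As the flow preserves area, its average over all trajectories and all $t_0$ is of order $\ell^{\beta-2\kappa}=\ell^\sigma$, up to logarithms. This is the origin of the exponent in \eqref{eq:main}.

\subsection{Decay of large oscillations}
We prove Theorem \ref{thm:eps} in two stages, after rescaling to $\ell=1$. Given a trajectory $X$, we write
\[
\cD(t):=\mathcal M_1(X(t),t),\qquad\Omega(r,t):=\osc_{B_r(X(t))}\theta(\cdot,t).
\]
The rescaled temperature may be as large as $M\ell^{-\kappa}$. The first stage shows that its oscillation is nevertheless small at unit scale.

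\begin{prop}\label{prop:large}
There are $\eta_0>0$ and $C_0\ge1$, depending only on $\alpha,\beta,M$, such that the following holds for all $\eta\le\eta_0$ and all integers $N\ge1$. If $(\theta,U)$ is $\eta$-admissible on $[-2N-2,1]$ and
\[
|\theta|\le4^N\eta,\qquad\int_{-2N-2}^1\cD\,dt\le\eta^2,
\]
then $\Omega(4,t)\le C_0\eta$ for all $t\in[-2,1]$.
\end{prop}

Each step of the proof divides both the radius and the oscillation by four, and uses two units of time. This accounts for the logarithmic length of $I$.

\subsection{Deduction of H\"older continuity}
Below unit scale we have no information on the dissipation. However, the drift is now small in the moving frame, and we can compare with the fractional heat equation.

\begin{prop}\label{prop:holder}
There is $\delta\in(0,1)$, depending only on $\alpha,\beta,M$, such that the following holds. If $(\theta,U)$ is $\delta$-admissible on $[-2,1]$ and
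\[
\sup_{t\in[-2,1]}\Omega(4,t)\le\delta^2,\qquad\int_{-2}^1\cD\,dt\le\delta^4,
\]
then $\osc_{B_R(x)}\theta(\cdot,t)\le\delta R^{\beta/2}$ whenever $0<R\le1$, $|t|\le1$ and $|x-X(t)|\le1$.
\end{prop}

\subsection{Higher regularity}
Since $\frac\beta2>\kappa$, the H\"older estimate is subcritical and improves itself. The last proposition is a local version, for the coupled system, of a criterion of Constantin and Wu \cite{CW1}.

\begin{prop}\label{prop:smooth}
Let $(u_n,\theta_n)$ solve \eqref{eq:approx} with $\eps=\eps_n\to0$, and let $Q$ be an open ball compactly contained in $\T^2\times(0,\infty)$. If the spatial $C^{\beta/2}$ seminorms of $\theta_n$ in $Q$ are uniformly bounded, then every spatial derivative of $u_n$ and $\theta_n$ is bounded on compact subsets of $Q$, uniformly in $n$.
\end{prop}

\section{Preliminary definitions and results}

\subsection{Notation}
For $\mu\in(0,1)$ and $g$ smooth and bounded, we use the formula
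\[
\Lambda^\mu g(x)=c_\mu\int_{\R^2}\frac{g(x)-g(y)}{|x-y|^{2+\mu}}\,dy.
\]
Fix a radial Schwartz function $\psi$ such that $\hat\psi$ is supported in $\{\frac12\le|\xi|\le2\}$ and $\sum_{j\ge0}\hat\psi(2^{-j}\xi)=1$ for $|\xi|\ge1$. We set $\psi_j:=2^{2j}\psi(2^j\cdot)$ and $\Delta_jg:=\psi_j*g$. For $s\neq0$, $C^s$ is the Besov space $B^s_{\infty,\infty}$, while $C^0$ stands for $L^\infty$. We refer to \cite{BCD} for the standard facts on these spaces. We write $\norm\cdot_p$ for the $L^p$ norm in space.

With $q:=4/(2-\beta)$, the fractional Sobolev--Poincar\'e inequality (see \cite{DPV}) gives, for every ball $B$,
\begin{equation}\label{eq:SP}
\norm{\theta-\theta_B}_{L^q(B)}\lesssim\Big(\int_BD[\theta]\Big)^{1/2},
\end{equation}
where $\theta_B$ is the mean over $B$.

\subsection{Weak solutions and singular set}\label{s:weak}
A bounded pair $(u,\theta)$ on $\T^2\times[0,T]$, with $\dv u=0$, is a \emph{weak solution} if \eqref{eq:B}, written in divergence form, holds together with the initial conditions in the sense of distributions. The first equation is tested with divergence-free fields. A point is \emph{regular} if it has a neighbourhood in which all spatial derivatives of $u$ and $\theta$ are bounded. The set $\Sing(u,\theta)$ consists of the remaining points of $\T^2\times(0,\infty)$.

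\subsection{Linear drift-diffusion}
Let $\mu\in(0,1)$ and let $b$ be smooth, bounded and divergence-free. We consider smooth solutions of
\begin{equation}\label{eq:lin}
\partial_tg+b\cdot\nabla g+\Lambda^\mu g=f .
\end{equation}
For $f=0$ the evolution preserves mass and positivity, and it contracts every $L^p$ norm \cite{CC}. In the next two lemmas the constants do not depend on $b$.

\begin{lemma}\label{lem:nash}
Let $0<t-s\le2$. On $\R^2$ or $\T^2$, if $f=0$, then $\norm{g(t)}_2\lesssim(t-s)^{-1/\mu}\norm{g(s)}_1$. On $\R^2$, for any $f$ and $p\in[2,\infty)$,
\begin{equation}\label{eq:duhamel}
\norm{g(t)}_\infty\le C(t-s)^{-\frac2{\mu p}}\norm{g(s)}_p+\int_s^t\norm{f}_\infty\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
This is the argument of Nash \cite{N}. The first estimate follows from $\frac d{dt}\norm g_2^2=-2\norm{\Lambda^{\mu/2}g}_2^2$ and the inequality $\norm g_2^{2+\mu}\lesssim\norm{\Lambda^{\mu/2}g}_2^2\norm g_1^\mu$. On the torus we apply the latter to $g$ minus its mean. The adjoint equation has the same form, so duality gives an $L^2$--$L^\infty$ bound. Interpolation and Duhamel's formula yield \eqref{eq:duhamel}.
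\end{proof}

\begin{lemma}\label{lem:damp}
Let $g$ solve \eqref{eq:lin} on $\T^2$, with $\hat g(\cdot,t)$ supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for all $t$. There is $c=c(\mu)>0$ such that, for $p\in\{1,\infty\}$,
\[
\norm{g(t)}_p\le e^{-c2^{j\mu}(t-s)}\norm{g(s)}_p+\int_s^te^{-c2^{j\mu}(t-t')}\norm f_p\,dt' .
\]
\end{lemma}

\begin{proof}
We use an idea of D.~Li \cite{Li}. Take an even Schwartz function $h\ge0$ of integral one, with $\hat h$ supported in $B_{1/4}$. Choose $c>0$ such that $ch(z)\le c_\mu|z|^{-2-\mu}$, and put $h_j:=2^{2j}h(2^j\cdot)$. Since $h_j*g=0$,
\[
\Lambda^\mu g(x)=c2^{j\mu}g(x)+\int_{\R^2}\big(g(x)-g(x+z)\big)\big(c_\mu|z|^{-2-\mu}-c2^{j\mu}h_j(z)\big)\,dz .
\]
The kernel in the integral is even and nonnegative. Hence the integral term is nonnegative at a maximum of $g$, and it has nonnegative integral against $\operatorname{sgn}g$. The claim follows by the maximum principle for $p=\infty$, and by testing with $\operatorname{sgn}g$ for $p=1$.
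\end{proof}

\subsection{Commutators}
If $\Psi$ is a Schwartz function and $\dv b=0$, integration by parts gives
\begin{equation}\label{eq:comm}
\big(\Psi*(b\cdot\nabla g)-b\cdot\nabla(\Psi*g)\big)(x)=\int\nabla\Psi(z)\cdot\big(b(x-z)-b(x)\big)\big(g(x-z)-g(x)\big)\,dz .
\end{equation}

\begin{lemma}\label{lem:comm}
Let $a>0$ and $s\ge0$, neither being a positive integer, and let $s_*:=\min\{s,a,s+a-1\}$. If $\dv b=0$, then
\[
\norm{[\Delta_j,b\cdot\nabla]g}_\infty\lesssim2^{-js_*}\norm b_{C^a}\norm g_{C^s}.
\]
\end{lemma}

\begin{proof}
Expand the two increments in \eqref{eq:comm} in Taylor polynomials of degrees $\lfloor a\rfloor$ and $\lfloor s\rfloor$. These have no constant term. The product of the increments is thus a polynomial in $z$ plus a remainder, which is $O(|z|^{s_*+1})$ for $|z|\le1$ and grows at most polynomially. All moments of $\nabla\psi_j$ vanish, so only the remainder contributes.
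\end{proof}

\subsection{Localization along the flow}\label{s:loc}
In this subsection and in Sections \ref{s:large}--\ref{s:eps}, constants depend only on $\alpha,\beta,M$. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_r:=\chi(\cdot/r)$. Given a $\nu$-admissible pair, a trajectory $Y$ and a radius $r>0$, we define
\begin{gather*}
b(x,t):=U(x+Y(t),t)-U(Y(t),t),\qquad m(t):=(\varphi_r*\theta)(Y(t),t),\\
h(x,t):=\theta(x+Y(t),t)-m(t),\qquad w:=\chi_rh,\\
A(t):=\osc_{B_{4r}}h(\cdot,t),\qquad\Theta(t):=\int_{|y|\ge4r}\frac{|h(y,t)|}{|y|^{2+\beta}}\,dy .
\end{gather*}
Note that $|h|\le A$ on $B_{4r}$.

\begin{lemma}\label{lem:loc}
We have $\partial_tw+b\cdot\nabla w+\Lambda^\beta w=f$ on $\R^2$, and at each time
\begin{align}
\norm f_\infty&\lesssim Ar^{-1}\norm b_{L^\infty(B_{3r})}+Ar^{-\beta}+\Theta,\label{eq:f}\\
\norm b_{L^\infty(B_{3r})}&\lesssim\min\big\{Ar^\alpha,\ A+\norm h_{L^q(B_{4r})}\big\}+r^{\alpha+\beta}\Theta+\nu r^{1-\beta/2}.\label{eq:b}
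\end{align}
If $Y=X$ and $r\ge1$, then for all $R\ge r$
\begin{equation}\label{eq:D}
\frac1{|B_R|}\int_{B_R}|h|\lesssim R^{\beta/2}\cD^{1/2},\qquad\norm h_{L^q(B_{4r})}\lesssim r\cD^{1/2},\qquad\Theta\lesssim r^{-\beta/2}\cD^{1/2},
\end{equation}
and consequently
\begin{equation}\label{eq:bD}
\norm b_{L^\infty(B_{3r})}\lesssim A+r\cD^{1/2}+\nu r .
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_th+b\cdot\nabla h+\Lambda^\beta h=-m'$, we have
\[
f=h\,b\cdot\nabla\chi_r-\chi_rm'+c_\beta\int h(y)\frac{\chi_r(x)-\chi_r(y)}{|x-y|^{2+\beta}}\,dy,\qquad m'=\int h\,(b\cdot\nabla\varphi_r-\Lambda^\beta\varphi_r)\,dy .
\]
The terms containing $b$ are at most $CAr^{-1}\norm b_{L^\infty(B_{3r})}$. As $|\Lambda^\beta\varphi_r(y)|\lesssim(r+|y|)^{-2-\beta}$, the other part of $m'$ is at most $C(Ar^{-\beta}+\Theta)$. In the integral appearing in $f$, the region $|y|<4r$ contributes at most
\[
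CA\int\min\{1,|z|/r\}|z|^{-2-\beta}dz\lesssim Ar^{-\beta}.
\]
The region $|y|\ge4r$ contributes only if $|x|\le2r$, and then at most $C\Theta$. This proves \eqref{eq:f}.

For \eqref{eq:b}, observe that $b(x)$ equals $(K*h)(x)-(K*h)(0)$ plus an increment of $v$. The latter is at most $C\nu r^{1-\beta/2}$ on $B_{3r}$. Split $h=h_1+h_2$ with $h_1:=h\mathbf 1_{B_{4r}}$. On $B_{3r}$ we have $|K*h_1|\lesssim Ar^\alpha$, and also
\[
|K*h_1|\le A\norm K_{L^1(B_1)}+\norm K_{L^{q'}(\R^2\setminus B_1)}\norm{h_1}_q\lesssim A+\norm{h_1}_q .
\]
Here $(2-\alpha)q'>2$, because $\alpha<1-\frac\beta2$. Moreover, on $B_{3r}$,
\[
|\nabla K*h_2|\lesssim\int_{|y|\ge4r}|h||y|^{\alpha-3}\,dy\lesssim r^{-\kappa}\Theta .
\]
Since $1-\kappa=\alpha+\beta$, this gives \eqref{eq:b}.

Finally, let $Y=X$ and $R\ge r\ge1$. By \eqref{eq:SP}, $\norm{h-h_{B_R}}_{L^q(B_R)}\lesssim R\cD^{1/2}$. Hence the mean oscillation of $h$ on $B_R$ is at most $CR^{1-2/q}\cD^{1/2}=CR^{\beta/2}\cD^{1/2}$. Using $\int\varphi_rh=0$ and comparing the means on consecutive dyadic balls, we obtain the first two bounds in \eqref{eq:D}. The third follows from the first by summing over dyadic annuli. Inserting these bounds in \eqref{eq:b} gives \eqref{eq:bD}.
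\end{proof}

\section{The bound on the corrected vorticity: proof of Proposition \ref{prop:G}}

A smooth solution of \eqref{eq:approx} exists for a short time by the usual energy method. It satisfies $\norm{\theta(t)}_\infty\le\norm{\theta_0}_\infty$, and it can be continued as long as all spatial derivatives of $U$ remain bounded. Because of the mollification, it suffices to prove an a priori bound on $G$. In this section constants may depend on $\alpha$, $\beta$ and $\norm{\theta_0}_\infty$, but not on $\eps$.

A direct computation, using $\Lambda^\alpha\mathcal R=\partial_1$, gives
\begin{equation}\label{eq:G}
\partial_tG+U\cdot\nabla G+\Lambda^\alpha G=F:=[\mathcal R,U\cdot\nabla]\theta+\Lambda^\beta\mathcal R\theta ,
\end{equation}
and $F$ has zero mean. Fix $0<\gamma<\frac{3\alpha}2-1$ and an interval of existence $[t_0,t_0+\tau]$ with $\tau\le1$. Let $W$ be the supremum of $\norm G_\infty$ on this interval. From $\omega=\mathcal R\theta+G$ we get
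\begin{equation}\label{eq:Umod}
\norm{U(\cdot+z)-U}_\infty\lesssim|z|^\alpha+W|z|^{1-\gamma},\qquad\norm{\Delta_jU}_\infty\lesssim\mu_j:=2^{-j\alpha}+W2^{-j(1-\gamma)} .
\end{equation}

\smallskip
\textit{Step 1: The size of the forcing.} We claim that
\begin{equation}\label{eq:F}
\norm{\Delta_jF}_\infty\lesssim2^{j(2-2\alpha)}+W2^{j(1-\alpha+\gamma)}.
\end{equation}
The term $\Lambda^\beta\mathcal R\theta$ contributes at most $C2^{j(1+\beta-\alpha)}$, and $1+\beta-\alpha\le2-2\alpha$. We write the commutator as $\sum_kF_k$, where $F_k:=[\mathcal R\Delta_k,U\cdot\nabla]\theta$. By \eqref{eq:comm} and \eqref{eq:Umod},
\[
\norm{F_k}_\infty\lesssim2^{k(2-\alpha)}\mu_k .
\]
We use this for $k<j+4$. For $k\ge j+4$ we have $\Delta_jF_k=-\Delta_j\dv(U\,\mathcal R\Delta_k\theta)$, and only the frequencies of $U$ comparable to $2^k$ contribute. Therefore
\[
\norm{\Delta_jF_k}_\infty\lesssim2^j2^{k(1-\alpha)}\mu_k=2^j\big(2^{k(1-2\alpha)}+W2^{k(\gamma-\alpha)}\big).
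\]
Both series are geometric and are dominated by the terms with $k$ close to $j$. This proves \eqref{eq:F}.

\smallskip
\textit{Step 2: Regularity of the adjoint solution, independently of the drift.} Fix $t\in(t_0,t_0+\tau]$. Let $\Gamma$ solve
\[
-\partial_s\Gamma-U\cdot\nabla\Gamma+\Lambda^\alpha\Gamma=0\qquad\text{for }t_0\le s\le t,
\]
where $\Gamma(t)$ is an arbitrary smooth positive probability density on $\T^2$. Each $\Gamma(s)$ is then a positive probability density. Put $\mathcal I(s):=\norm{\Lambda^{\alpha/2}\sqrt{\Gamma(s)}}_2^2$. The inequality $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$ yields
\[
\frac d{ds}\int\Gamma\log\Gamma=\int\log\Gamma\,\Lambda^\alpha\Gamma\ge4\mathcal I .
\]
By Jensen's inequality and Lemma \ref{lem:nash}, applied with time reversed,
\[
-\log|\T^2|\le\int\Gamma(s)\log\Gamma(s)\le\log\norm{\Gamma(s)}_2^2\le C+\frac2\alpha\log\frac1{t-s}.
\]
Hence $\int_{t_0}^{t-d}\mathcal I\,ds\lesssim1+\log(1/d)$ for $0<d<t-t_0$. We apply the Cauchy--Schwarz inequality on the dyadic intervals $d\le t-s\le2d$ and sum, obtaining
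\begin{equation}\label{eq:I}
\int_{t_0}^t\mathcal I^{1/2}\,ds\lesssim\tau^{1/4}.
\end{equation}
Since $\norm{\sqrt\Gamma}_2=1$, we also have
\begin{equation}\label{eq:Gammamod}
\norm{\Gamma(\cdot+z)-\Gamma}_1\le2\norm{\sqrt\Gamma(\cdot+z)-\sqrt\Gamma}_2\lesssim|z|^{\alpha/2}\mathcal I^{1/2}.
\end{equation}
Thus the quantities $a_j:=\int_{t_0}^t\norm{\Delta_j\Gamma}_1\,ds$ satisfy
\begin{equation}\label{eq:a1}
a_j\lesssim\tau^{1/4}2^{-j\alpha/2}.
\end{equation}

\smallskip
\textit{Step 3: A gain at high frequencies.} By \eqref{eq:comm}, \eqref{eq:Umod} and \eqref{eq:Gammamod},
\[
\norm{[\Delta_j,U\cdot\nabla]\Gamma}_1\lesssim2^{j(1-\alpha/2)}\mu_j\,\mathcal I^{1/2}\lesssim\big(1+W2^{j(\gamma-\alpha/2)}\big)\mathcal I^{1/2},
\]
where we used $\alpha>\frac23$. We apply Lemma \ref{lem:damp} with $p=1$ to $\Delta_j\Gamma$, again with time reversed, and integrate in time. Using \eqref{eq:I} and $\norm{\Delta_j\Gamma(t)}_1\lesssim1$, we find
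\[
a_j\lesssim2^{-j\alpha}+W2^{j(\gamma-3\alpha/2)} .
\]
We combine this with \eqref{eq:a1} through the inequality $\min\{x,y+z\}\le y+\sqrt{xz}$, and get
\begin{equation}\label{eq:a2}
a_j\lesssim2^{-j\alpha}+W^{1/2}2^{j(\gamma/2-\alpha)}.
\end{equation}

\smallskip
\textit{Step 4: Conclusion.} Testing \eqref{eq:G} with $\Gamma$ gives, with $a_{-1}:=0$,
\[
\Big|\int G(t)\Gamma(t)\Big|\le\norm{G(t_0)}_\infty+\sum_{j\ge0}\sup_s\norm{\Delta_jF(s)}_\infty\,(a_{j-1}+a_j+a_{j+1}).
\]
We pair the first term of \eqref{eq:F} with \eqref{eq:a2}, and the second with \eqref{eq:a1}. The resulting series converge, because $2-3\alpha+\frac\gamma2<0$ and $1-\frac{3\alpha}2+\gamma<0$. Since $t$ and $\Gamma(t)$ are arbitrary,
\[
W\le\norm{G(t_0)}_\infty+C\big(1+W^{1/2}+\tau^{1/4}W\big).
\]
For $\tau$ below a threshold depending only on $C$, this gives $W\le C'(1+\norm{G(t_0)}_\infty)$. Iteration bounds $G$ on every finite time interval. The $C^\alpha$ bounds on $u$ and $U$ follow.

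It remains to check admissibility. The operator $\nabla^\perp\Delta^{-1}\mathcal R$ has symbol $\xi^\perp\xi_1|\xi|^{-2-\alpha}$. Its kernel $K_0$ on $\R^2$ is homogeneous of degree $\alpha-2$ and smooth away from the origin. On periodic functions, this operator differs from convolution with $\chi K_0$ by a smoothing operator $S$. Hence $U=K*\theta+v$, with
\[
K:=\varphi_\eps*(\chi K_0),\qquad v:=\varphi_\eps*\big(S\theta+\nabla^\perp\Delta^{-1}G\big).
\]
The bounds on $K$ in \eqref{eq:adm} hold uniformly in $\eps$, as one sees by treating $|z|\ge2\eps$ and $|z|<2\eps$ separately. Since $\theta$ and $G$ are bounded, $v$ is bounded in $C^{1-\beta/2}$. \qed

\section{Decay of large oscillations: proof of Proposition \ref{prop:large}}\label{s:large}

\textit{Step 1: One reduction of the radius.} Let $r\ge1$ and $[t-2,t]\subset[-2N-2,1]$. Suppose that $\Omega(4r,s)\le\bar A$ for all $s\in[t-2,t]$. We claim that
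\begin{equation}\label{eq:step}
\Omega(r,t)\le C_1\Big(\eta r+\bar A\Big(\frac{\bar A}r+\eta+r^{-\beta}\Big)\Big)
\end{equation}
for some $C_1\ge1$. We use Lemma \ref{lem:loc} with $Y=X$ and $\nu=\eta$. By \eqref{eq:f}, \eqref{eq:D} and \eqref{eq:bD}, on $[t-2,t]$,
\[
\norm f_\infty\lesssim\bar A\Big(\frac{\bar A}r+\cD^{1/2}+\eta+r^{-\beta}\Big)+\cD^{1/2}.
\]
The integral of $\cD^{1/2}$ over this interval is at most $2\eta$. Moreover, there is $s\in[t-2,t-1]$ with $\cD(s)\le\eta^2$, and at that time $\norm{w(s)}_q\lesssim\eta r$ by \eqref{eq:D}. Since $\Omega(r,t)\le2\norm{w(t)}_\infty$, the claim follows from \eqref{eq:duhamel} with $p=q$.

\smallskip
\textit{Step 2: Iteration.} Let $H:=2C_1$. Choose $r_*\ge4$ and $\eta_0$ such that
\[
4C_1\big((4H+1)\eta_0+r_*^{-\beta}\big)\le\tfrac12 ,
\]
and put $r_k:=4^kr_*$. We show by downward induction on $k=N,\dots,0$ that
\begin{equation}\label{eq:ind}
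\Omega(r_k,t)\le H\eta r_k\qquad\text{for }t\in[-2k-2,1].
\end{equation}
For $k=N$ this follows from $|\theta|\le4^N\eta$. If it holds for $k+1$, we may apply \eqref{eq:step} with $r=r_k$ and $\bar A=4H\eta r_k$ at every $t\in[-2k-2,1]$. We obtain
\[
\Omega(r_k,t)\le H\eta r_k\Big(\tfrac12+4C_1\big((4H+1)\eta+r_k^{-\beta}\big)\Big)\le H\eta r_k .
\]
The case $k=0$ of \eqref{eq:ind} proves the proposition with $C_0:=Hr_*$. \qed

\section{H\"older continuity: proof of Proposition \ref{prop:holder}}

We will choose $\rho,\lambda,\delta\in(0,1)$, in this order. The implicit constants below do not depend on them. From the start we require
\[
\rho\le\tfrac14,\qquad\rho^\beta+4^{-\beta}\le1,\qquad\delta\le\rho^{\beta/2}\le\tfrac12 .
\]
For $R\in(0,1]$ consider the sets
\[
\cU(R):=\big\{(x,t):\ -1-R^\beta\le t\le1,\ \ |x-X(t)|\le1+R^{\beta/2}\big\},
\]
which increase with $R$. We prove that
\begin{equation}\label{eq:claim}
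\osc_{B_R(x)}\theta(\cdot,t)\le\delta R^{\beta/2}\qquad\text{for all }(x,t)\in\cU(R).
\end{equation}
For $R\in[\rho,1]$ this holds because $B_R(x)\subset B_4(X(t))$ and $\delta^2\le\delta\rho^{\beta/2}$. By induction over the ranges $\rho^{k+1}\le R<\rho^k$, it suffices to prove \eqref{eq:claim} for a given $R<\rho$, assuming it for all radii in $[R/\rho,1]$. Define $r$ by $4r=R/\rho$. Fix $(x,t)\in\cU(R)$, and let $Y$ be the trajectory with $Y(t)=x$.

\smallskip
\textit{Step 1: We have $(Y(s),s)\in\cU(4r)$ for $s\in[t-r^\beta,t]$.} The condition on $s$ holds since $R^\beta+r^\beta\le(4r)^\beta$. By \eqref{eq:bD} at radius one, $|\dot Y-\dot X|\lesssim\delta+\cD^{1/2}$ as long as $|Y-X|\le3$. Over a time interval of length $r^\beta$, the integral of the right-hand side is at most $C\delta r^{\beta/2}$. Since $R^{\beta/2}\le\frac12(4r)^{\beta/2}$, a continuity argument gives, for small $\delta$,
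\[
|Y(s)-X(s)|\le1+R^{\beta/2}+C\delta r^{\beta/2}\le1+(4r)^{\beta/2}.
\]

\smallskip
\textit{Step 2: The rescaled equation.} We use the notation of Section \ref{s:loc} for $Y$ and $r$, on the time interval $[t-r^\beta,t]$. By Step 1 and the induction hypothesis,
\[
|h|\le\delta\varrho^{\beta/2}\quad\text{on }B_\varrho,\qquad 4r\le\varrho\le1,
\]
and $A\le\delta(4r)^{\beta/2}$. For $\varrho\ge1$ we have $B_\varrho(Y)\subset B_{3\varrho}(X)$, and $m$ differs from $(\varphi*\theta)(X)$ by at most $\delta^2$. Hence \eqref{eq:D}, applied along $X$ at radius one, bounds the mean of $|h|$ over $B_\varrho$ by $C(\delta^2+\varrho^{\beta/2}\cD^{1/2})$. Summing over dyadic annuli and then using \eqref{eq:b}, we get
\[
\Theta\lesssim\delta r^{-\beta/2}+\cD^{1/2},\qquad\norm b_{L^\infty(B_{3r})}\lesssim\delta r^{\alpha+\beta/2}+r^{\alpha+\beta}\cD^{1/2}.
\]
For $y\in\R^2$ and $s\in[-1,0]$ we now set
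\[
\tilde w:=\frac{w}{\delta r^{\beta/2}},\qquad\tilde b:=r^{\beta-1}b,\qquad\tilde f:=\frac{r^{\beta/2}f}\delta,
\]
where the right-hand sides are evaluated at $(ry,t+r^\beta s)$. Then
\[
\partial_s\tilde w+\tilde b\cdot\nabla\tilde w+\Lambda^\beta\tilde w=\tilde f .
\]
The function $\tilde w$ is supported in $B_2$ and $|\tilde w|\lesssim1$. Let $g(s):=\delta+\delta^{-1}r^{\beta/2}\cD(t+r^\beta s)^{1/2}$. The previous bounds, \eqref{eq:f} and $\kappa<\frac\beta2$ give
\begin{equation}\label{eq:resc}
\norm{\tilde b}_{L^\infty(B_3)}\lesssim r^{\beta/2-\kappa}g\le g,\qquad\norm{\tilde f}_\infty\lesssim1+g,\qquad\int_{-1}^0g\,ds\le2\delta .
\end{equation}
Let $\Psi$ be the stream function of $\tilde b$ which vanishes at the origin, and let $\zeta\in C_c^\infty(B_3)$ equal one on $B_2$. Replacing $\tilde b$ by $\nabla^\perp(\zeta\Psi)$ does not change the equation for $\tilde w$. We may therefore assume that $\norm{\tilde b}_\infty\lesssim g$ on the whole plane.

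\smallskip
\textit{Step 3: Comparison with the fractional heat equation.} The energy identity for $\tilde w$ and \eqref{eq:resc} give $\int_{-1}^0\norm{\Lambda^{\beta/2}\tilde w}_2^2\,ds\lesssim1$. Put $\tau:=\rho^{\beta/(1+\beta)}\le\frac12$, and choose $s_0\in[-2\tau,-\tau]$ with $\norm{\Lambda^{\beta/2}\tilde w(s_0)}_2^2\lesssim\tau^{-1}$. Define
\[
z(s):=e^{-(s-s_0)\Lambda^\beta}\big(\varphi_\lambda*\tilde w(s_0)\big).
\]
Then
\[
\norm{\nabla z(s)}_\infty\lesssim\lambda^{-1},\qquad\norm{\nabla z(0)}_\infty\lesssim\tau^{-1/\beta},\qquad\norm{\tilde w(s_0)-z(s_0)}_2\lesssim\lambda^{\beta/2}\tau^{-1/2}.
\]
The difference $\tilde w-z$ solves the same equation as $\tilde w$, with forcing $\tilde f-\tilde b\cdot\nabla z$. By \eqref{eq:duhamel} with $p=2$,
\[
\norm{\tilde w(0)-z(0)}_\infty\lesssim\tau^{-\frac1\beta-\frac12}\lambda^{\beta/2}+\tau+\delta\lambda^{-1}.
\]
Since $\rho\tau^{-1/\beta}=\tau$, it follows that
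\[
\osc_{B_{4\rho}}\tilde w(\cdot,0)\le C\Big(\rho^{\frac\beta{1+\beta}}+\tau^{-\frac1\beta-\frac12}\lambda^{\beta/2}+\delta\lambda^{-1}\Big).
\]
As $\frac\beta{1+\beta}>\frac\beta2$, we can choose first $\rho$, then $\lambda$, then $\delta$, so that the right-hand side is at most $(4\rho)^{\beta/2}$. Because $\chi=1$ on $B_{4\rho}$ and $R=4\rho r$, this is \eqref{eq:claim}. \qed

\section{$\eps$-regularity: proof of Theorem \ref{thm:eps}}\label{s:eps}

Take $\eta_0,C_0$ from Proposition \ref{prop:large} and $\delta$ from Proposition \ref{prop:holder}. Set $\eta:=\min\{\eta_0,\delta^2/C_0\}$. We translate $t_0$ to $0$ and apply the scaling \eqref{eq:scaling}. The new kernel is $\ell^{2-\alpha}K(\ell\,\cdot)$, which obeys \eqref{eq:adm} with the same $M$. The new pair is $M\ell^{\beta/2}$-admissible on $[-L,1]$, and the new temperature is bounded by $M\ell^{-\kappa}$. The density $D[\theta]$ is multiplied by $\ell^{\beta-2\kappa}$, so \eqref{eq:small} becomes
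\[
\int_{-L}^1\cD\,dt\le\eta^2 .
\]
Let $N:=\lfloor\log(1/\ell)\rfloor$, so that $2N+2\le L$ and $4^N\ge1/(4\ell)$. If $\ell_0$ is small, then $N\ge1$, $M\ell^{\beta/2}\le\eta$ and $M\ell^{-\kappa}\le4^N\eta$. Proposition \ref{prop:large} gives $\Omega(4,t)\le\delta^2$ on $[-2,1]$. Proposition \ref{prop:holder} then gives
\[
|\theta(x,t)-\theta(y,t)|\le|x-y|^{\beta/2}\qquad\text{for }|t|\le1,\quad x,y\in B_{1/2}(X(t)).
\]
Scaling back concludes the proof. \qed

\section{Higher regularity: proof of Proposition \ref{prop:smooth}}

We omit the index $n$. We write $g\in\cC^s$ if, for every $\phi\in C_c^\infty(Q)$, the function $\phi g$ is bounded in $C^s(\T^2)$ uniformly in $n$ and in time. By Proposition \ref{prop:G}, the functions $\theta,\omega,G,u,U$ are globally bounded in $C^{-1}$ on bounded time intervals. The Fourier multipliers which relate them are pseudolocal, and so they act on the classes $\cC^s$ according to their order. Whenever an exponent below is a positive integer, we lower it by an arbitrarily small amount.

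\smallskip
\textit{Step 1: A local gain of regularity.} Let $g\in\{\theta,\omega\}$, and write its equation as $\partial_tg+U\cdot\nabla g+\Lambda^\mu g=f$. Let $a,s,s_*$ be as in Lemma \ref{lem:comm}, with $s_*+\mu>0$. We claim that
\begin{equation}\label{eq:gain}
g\in\cC^s,\quad U\in\cC^a,\quad f\in\cC^{s_*}\qquad\Longrightarrow\qquad g\in\cC^{s_*+\mu}.
\end{equation}
Take $\phi,\zeta\in C_c^\infty(Q)$ with $\zeta=1$ near the support of $\phi$. Let $\Psi$ be the mean-zero periodic stream function of $U$. Then $b:=\nabla^\perp(\zeta\Psi)$ is divergence-free, is bounded in $C^a$, and equals $U$ on the support of $\phi$. Hence
\[
(\partial_t+b\cdot\nabla+\Lambda^\mu)(\phi g)=\phi f+g\,(\partial_t\phi+U\cdot\nabla\phi)+[\Lambda^\mu,\phi]g .
\]
The operator $[\Lambda^\mu,\phi]$ has negative order, and it is smoothing on $(1-\zeta)g$. The right-hand side is therefore bounded in $C^{s_*}$. We apply $\Delta_j$ and estimate the commutator by Lemma \ref{lem:comm}. Then we use Lemma \ref{lem:damp} with $p=\infty$, starting from a time at which $\phi$ vanishes. This gives $\norm{\Delta_j(\phi g)}_\infty\lesssim2^{-j(s_*+\mu)}$, which proves \eqref{eq:gain}.

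\smallskip
\textit{Step 2: The temperature becomes Lipschitz.} Suppose that $\theta\in\cC^s$ with $\frac\beta2\le s<1$. Since $G$ is bounded, $U\in\cC^a$ with $a=\min\{s+\alpha,1-\frac\beta2\}$. Here $s_*=s+a-1$, so \eqref{eq:gain} improves the exponent of $\theta$ by
\[
\beta+a-1=\min\{s-\kappa,\tfrac\beta2\}\ge\tfrac\beta2-\kappa>0 .
\]
After finitely many steps, $\theta\in\cC^s$ for some $s>1$.

\smallskip
\textit{Step 3: The coupled bootstrap.} Now $\omega=G+\mathcal R\theta\in\cC^0$ and $\partial_1\theta\in\cC^0$. Applying \eqref{eq:gain} to $\omega$ with $s=0$ and $a=1-\frac\beta2$, we get $\omega\in\cC^{\alpha-\beta/2}$. Thus, for some $k>1$,
\[
\theta\in\cC^k,\qquad\omega\in\cC^{k-1},\qquad u,U\in\cC^k .
\]
Whenever this holds for a noninteger $k>1$, \eqref{eq:gain} gives $\theta\in\cC^{k+\beta}$ and $\omega\in\cC^{k-1+\alpha}$. Since $\alpha>\beta$, we may replace $k$ by $k+\beta$. Iterating, we reach every $k$. \qed

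\section{The size of the singular set: proof of Theorem \ref{thm:main}}

\textit{Step 1: Construction of the solution.} Let $(u_n,\theta_n)$ solve \eqref{eq:approx} with $\eps_n\to0$. The energy identity for $\theta_n$ gives
\begin{equation}\label{eq:energy}
\int_0^\infty\!\!\int_{\T^2}D[\theta_n]\,dx\,dt\lesssim\norm{\theta_0}_2^2 .
\end{equation}
On bounded time intervals, Proposition \ref{prop:G} bounds $U_n$ in $C^\alpha$ and $\omega_n$ in $C^{\alpha-1}$. As $2\alpha>1$, the product $U_n\omega_n$ is bounded in $C^{\alpha-1}$, and so $\partial_t\omega_n$ is bounded in $C^{-2}$. Along a subsequence, $u_n$ and $U_n$ therefore converge to a field $u$ in $C([0,T];C^s)$, for all $T>0$ and $s<\alpha$. We may also assume that $\theta_n\rightharpoonup\theta$ weakly-$*$ in $L^\infty$.

These convergences allow us to pass to the limit in both equations of \eqref{eq:approx}. For a divergence-free $u\in C^s$ with $s>\frac12$, the identity $\dv(u\omega)=\operatorname{curl}\dv(u\otimes u)$ holds by approximation. Since $u$ and $\theta$ have zero mean, $(u,\theta)$ is a weak solution of \eqref{eq:B}. It lies in the stated spaces by lower semicontinuity.

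\smallskip
\textit{Step 2: Few trajectories violate \eqref{eq:small}.} Fix $J\subset(0,\infty)$, a compact interval $J'\subset(0,\infty)$ containing $J$ in its interior, and $T>\max J'$. Take $M$ from Proposition \ref{prop:G} and $\eta,\ell_0$ from Theorem \ref{thm:eps}. Let $\ell\le\ell_0$ be so small that the interval $I$ of Theorem \ref{thm:eps} lies in $[0,T]$ for every $t_0\in J'$.

Denote by $\mathcal M_\ell^n$ the maximal function associated with $\theta_n$. It is bounded, up to a constant, by the sum of the averages of $D[\theta_n]$ at the dyadic radii between $\ell$ and $2$, plus the integral of $D[\theta_n]$ over $\T^2$. By \eqref{eq:energy},
\[
\int_0^\infty\!\!\int_{\T^2}\mathcal M^n_\ell\,dx\,dt\lesssim\log(1/\ell).
\]
Let $E_n$ be the set of points $(x_0,t_0)\in\T^2\times J'$ such that the trajectory of $U_n$ through $(x_0,t_0)$ violates \eqref{eq:small}. The flow of $U_n$ preserves Lebesgue measure. Chebyshev's inequality and Fubini's theorem thus give
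\begin{equation}\label{eq:En}
|E_n|\le\frac{(L+1)\ell^\beta}{\eta^2\ell^{2\kappa}}\int_0^\infty\!\!\int_{\T^2}\mathcal M^n_\ell\,dx\,dt\lesssim\ell^\sigma\log^2(1/\ell),
\end{equation}
uniformly in $n$.

\smallskip
\textit{Step 3: Passage to the limit.} Set $c:=1/(8(1+M))$. Suppose that $z_0\in\T^2\times J'$ lies outside $E_n$ for infinitely many $n$. Since $|U_n|\le M$, the region in the conclusion of Theorem \ref{thm:eps} contains the spacetime ball of radius $c\ell$ centred at $z_0$. Along this subsequence, the spatial $C^{\beta/2}$ seminorms of $\theta_n$ on this ball are at most $\ell^{\kappa-\beta/2}$. By Proposition \ref{prop:smooth}, every point of the ball is regular for $(u,\theta)$.

Consequently, for small $\ell$, the $c\ell$-neighbourhood of $S:=\Sing(u,\theta)\cap(\T^2\times J)$ is contained in $\liminf_nE_n$. Fatou's lemma and \eqref{eq:En} prove \eqref{eq:main}. In particular, $S$ is null and has upper box-counting dimension at most $3-\sigma=5-2\alpha-3\beta$.

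Finally, let $V_k(t)$ be the area of the $2^{-k}$-neighbourhood in $\T^2$ of the slice of $S$ at time $t$. By \eqref{eq:main} and Fubini's theorem,
\[
\int_J\sum_{k\ge1}2^{k\sigma'}V_k(t)\,dt<\infty\qquad\text{for every }\sigma'<\sigma .
\]
For almost every $t\in J$, we therefore have $V_k(t)=O(2^{-k\sigma'})$ for all $\sigma'<\sigma$. At such times the slice has upper box-counting dimension at most $2-\sigma=4-2\alpha-3\beta$. \qed

\begin{thebibliography}{99}

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{CKN} L.~Caffarelli, R.~Kohn and L.~Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

\bibitem{CV} L.~Caffarelli and A.~Vasseur, Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation, \emph{Ann. of Math.} 171 (2010), 1903--1930.

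\bibitem{CH1} M.~Colombo and S.~Haffter, Estimate on the dimension of the singular set of the supercritical surface quasigeostrophic equation, \emph{Ann. PDE} 7 (2021), Paper No.~6.

\bibitem{CH2} M.~Colombo and S.~Haffter, Improved Hausdorff dimension estimate of the singular set of the supercritical surface quasigeostrophic equation, arXiv:2202.12190.

\bibitem{CW1} P.~Constantin and J.~Wu, Regularity of H\"older continuous solutions of the supercritical quasi-geostrophic equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 1103--1110.

\bibitem{CW2} P.~Constantin and J.~Wu, H\"older continuity of solutions of supercritical dissipative hydrodynamic transport equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 159--180.

\bibitem{CC} A.~C\'ordoba and D.~C\'ordoba, A maximum principle applied to quasi-geostrophic equations, \emph{Comm. Math. Phys.} 249 (2004), 511--528.

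\bibitem{DPV} E.~Di Nezza, G.~Palatucci and E.~Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, \emph{Bull. Sci. Math.} 136 (2012), 521--573.

\bibitem{HKR1} T.~Hmidi, S.~Keraani and F.~Rousset, Global well-posedness for a Boussinesq--Navier--Stokes system with critical dissipation, \emph{J. Differential Equations} 249 (2010), 2147--2174.

\bibitem{HKR2} T.~Hmidi, S.~Keraani and F.~Rousset, Global well-posedness for Euler--Boussinesq system with critical dissipation, \emph{Comm. Partial Differential Equations} 36 (2011), 420--445.

\bibitem{JMWZ} Q.~Jiu, C.~Miao, J.~Wu and Z.~Zhang, The two-dimensional incompressible Boussinesq equations with general critical dissipation, \emph{SIAM J. Math. Anal.} 46 (2014), 3426--3454.

\bibitem{JWY} Q.~Jiu, J.~Wu and W.~Yang, Eventual regularity of the two-dimensional Boussinesq equations with supercritical dissipation, \emph{J. Nonlinear Sci.} 25 (2015), 37--58.

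\bibitem{Li} D.~Li, On a frequency localized Bernstein inequality and some generalized Poincar\'e-type inequalities, \emph{Math. Res. Lett.} 20 (2013), 933--945.

\bibitem{LWXY} Q.~Li, J.~Wu, X.~Xu and Z.~Ye, Global regularity of the two-dimensional fractional Boussinesq equations with critical dissipation, arXiv:2611.08765.

\bibitem{N} J.~Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{SW} A.~Stefanov and J.~Wu, A global regularity result for the 2D Boussinesq equations with critical dissipation, \emph{J. Anal. Math.} 137 (2019), 269--290.

\bibitem{SWXY} A.~Stefanov, J.~Wu, X.~Xu and Z.~Ye, Global regularity results of the 2D fractional Boussinesq equations, \emph{Math. Ann.} 391 (2025), 5965--6012.

\bibitem{SWXY2} A.~Stefanov, J.~Wu, X.~Xu and Z.~Ye, Global regularity of the 2D fractional Boussinesq equations with subcritical dissipation, arXiv:2606.03680.

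\bibitem{TY} L.~Tang and Y.~Yu, Partial regularity of suitable weak solutions to the fractional Navier--Stokes equations, \emph{Comm. Math. Phys.} 334 (2015), 1455--1482.

\bibitem{V} A.~Vasseur, Higher derivatives estimate for the 3D Navier--Stokes equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 1189--1204.

\bibitem{WXXY} J.~Wu, X.~Xu, L.~Xue and Z.~Ye, Regularity results for the 2D Boussinesq equations with critical or supercritical dissipation, \emph{Commun. Math. Sci.} 14 (2016), 1963--1997.

\end{thebibliography}
\end{document}
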